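\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\hd}{\dim_{\mathcal H}}

\begin{document}

\title{On volume sets: a short proof at the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenleaf, Iosevich and Mourgoglou showed that the determinants $\det(x,y,z)$ with $x,y,z\in E$ fill a set of positive Lebesgue measure when $E\subset\R^3$ has Hausdorff dimension greater than $\frac{13}{5}$. We give a one-page proof that needs only dimension greater than $2$, which is best possible, and that produces an interval of values with $y$ and $z$ held fixed. Once a Frostman measure is chosen, the proof consists of the Cauchy--Schwarz inequality, Fourier inversion on the line and one double count. We deduce the sharp threshold $d-1$ in $\R^d$ for every $d\ge3$, and give applications to product sets and Salem sets.
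\end{abstract}

\maketitle

\section{Introduction}

Erd\H os asked how few distinct distances a set of $N$ points can determine, and the same question has since been put for areas, volumes and many other quantities; see \cite{BMP}. In the continuous form of such a problem, Hausdorff dimension takes the place of cardinality, and one wants the set of values to have positive Lebesgue measure. The model is Falconer's conjecture \cite{Fal} that dimension greater than $\frac d2$ suffices for distances in $\R^d$, a proof of which was recently announced \cite{OAI}.

This note is about volumes. For $E\subset\R^d$, write
$$\V(E)=\{\det(x^1,\dots,x^d):x^1,\dots,x^d\in E\}$$
for the set of signed volumes of the parallelepipeds spanned by vectors of $E$. How large must the Hausdorff dimension $\hd(E)$ be to force $\mathcal L^1(\V(E))>0$? A hyperplane through the origin determines only the volume $0$, so no threshold below $d-1$ can work. In the plane, Erdo\u gan, Hart and Iosevich \cite{EHI} showed that $\frac32$ is enough. In space, Greenleaf, Iosevich and Mourgoglou proved the following.

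\begin{theorem}[{\cite[Theorem 1.2]{GIM}}]\label{old}
If $E\subset[0,1]^3$ and $\hd(E)>\frac{13}{5}$, then $\mathcal L^1(\V(E))>0$.
\end{theorem}

Here and below, $E$ is a Borel set. This assumption is tacit in \cite{GIM}, where Frostman's lemma is applied to $E$.

The proof in \cite{GIM} estimates the dimension of $\Lambda(E)=\{y\times z:y,z\in E\}$ by a multiscale covering argument, and then applies a theorem of \cite{EHI} on bilinear forms. Two other proofs have appeared since. Using Fourier integral operators, Greenleaf, Iosevich and Taylor \cite{GIT} obtained an interval of volumes when $d\ge3$ and $\hd(E)>d-1+\frac1d$. In $\R^3$ this gives $\frac73$, the best earlier exponent we know of. Palsson and Psaromiligkos \cite[Theorem 1.9]{PP} reach $\frac52$ by projecting along one vector of $E$ and applying a planar theorem. Their reduction is very short, but the planar theorem rests on a smoothing estimate for an averaging operator.

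For simplices all of whose vertices are chosen from $E$, the sharp threshold $d-1$ is due to Shmerkin and Yavicoli \cite{SY}. They find the base of the simplex by slicing $E$ with an affine hyperplane. That hyperplane need not contain the origin, so their theorem does not cover $\V(E)$.

Our main result contains Theorem \ref{old} and has the optimal exponent.

\begin{theorem}\label{main}
If $E\subset\R^3$ and $\hd(E)>2$, then there are $y,z\in E$ such that $\{\det(x,y,z):x\in E\}$ contains a nonempty open interval. In particular, $\mathcal L^1(\V(E))>0$.
\end{theorem}

For linearly independent $y$ and $z$, let $n(y,z)=(y\times z)/|y\times z|$ be their unit normal. Then
\begin{equation}\label{height}
\det(x,y,z)=|y\times z|\;x\cdot n(y,z).
\end{equation}
It is known that when $\hd(E)>2$, the projection of $E$ onto almost every line through the origin has nonempty interior \cite{FO,PS}. So Theorem \ref{main} comes down to the following statement, which also lowers the exponent in \cite[Theorem 1.3]{GIM} from $\frac{13}5$ to $2$.

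\begin{theorem}\label{normals}
If $E\subset\R^3$ and $\hd(E)>2$, then the normals $n(y,z)$ with $y,z\in E$ form a subset of $S^2$ of positive area. Consequently $\hd(E)+\hd(\Lambda(E))>4$.
\end{theorem}

We do not quote the projection theorem. It follows from the square integrability of a single function $M$ on the sphere, and the point of this note is that the same function bounds the density of the normals. One estimate therefore does both jobs. No dyadic decomposition, operator bound, slicing theorem or exceptional set estimate is needed.

\begin{remark}
Lemma \ref{projection} below is the standard Fourier proof of the projection theorem just mentioned, in the manner of Kaufman \cite{K}; see \cite[Chapter 4]{M}. The plan of finding a base whose normal is a good direction for projection is that of \cite{SY}, and it is developed with deeper tools in \cite{BFIOP}. The double count in Lemma \ref{count} is of the kind that underlies the Blaschke--Petkantschin formula and the Marstrand--Mattila slicing theorem. Theorem \ref{normals} may be seen as an easy relative of the continuum Beck theorem of Orponen, Shmerkin and Wang \cite{OSW}.
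\end{remark}

The projection step of \cite{PP} carries Theorem \ref{main} to higher dimensions without loss.

\begin{theorem}\label{higher}
If $d\ge3$, $E\subset\R^d$ and $\hd(E)>d-1$, then there are $x^2,\dots,x^d\in E$ such that $\{\det(x,x^2,\dots,x^d):x\in E\}$ contains a nonempty open interval.
\end{theorem}

The optimal threshold is thus $d-1$ for every $d\ge3$. The argument says nothing about general sets in the plane.

\section{Proof of Theorems \ref{main} and \ref{normals}}

Fix $2<s<t<\hd(E)$. We quote two textbook facts \cite[Theorems 2.7 and 3.10]{M}. The first is Frostman's lemma: there is a probability measure $\mu$ with compact support $K\subset E$ such that $\mu(B(x,r))\le Cr^t$ for all $x$ and all $r>0$. The second is the Fourier formula for the $s$-energy, which is finite because $s<t$:
\begin{equation}\label{energy}
\int_{\R^3}|\widehat\mu(\xi)|^2|\xi|^{s-3}\,d\xi=c_s\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)<\infty .
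\end{equation}
Here $\widehat\mu(\xi)=\int e^{-2\pi ix\cdot\xi}\,d\mu(x)$. After a dilation we may assume that $K$ lies in the unit ball. Since $t>1$, every line has $\mu$-measure zero, so $n(y,z)$ is defined for $\mu\times\mu$-almost every $(y,z)$.

Let $\sigma$ be surface measure on $S^2$. For $\theta\in S^2$ and $\delta>0$, put
$$M(\theta)=\int_{\R}|\widehat\mu(r\theta)|\,dr,\qquad T_\delta(\theta)=\{x\in\R^3:|x\cdot\theta|\le\delta\}.$$

\begin{lemma}\label{projection}
We have $M\in L^2(\sigma)$. If $M(\theta)<\infty$, then $\{x\cdot\theta:x\in K\}$ contains a nonempty open interval, and
\begin{equation}\label{slab}
\mu(T_\delta(\theta))\le2\delta M(\theta)\qquad\text{for all }\delta>0.
\end{equation}
\end{lemma}

\begin{proof}
The range $|r|\le1$ contributes at most $2$ to $M(\theta)$. For the rest, Cauchy--Schwarz gives
$$\Big(\int_{|r|>1}|\widehat\mu(r\theta)|\,dr\Big)^2\le\frac{2}{s-2}\int_{|r|>1}|\widehat\mu(r\theta)|^2|r|^{s-1}\,dr .$$
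The integral of the right side over $S^2$ is finite, by \eqref{energy} in polar coordinates. Hence $M\in L^2(\sigma)$.

The image of $\mu$ under $x\mapsto x\cdot\theta$ has Fourier transform $r\mapsto\widehat\mu(r\theta)$. If $M(\theta)<\infty$, Fourier inversion shows that this image has a continuous density bounded by $M(\theta)$, which gives \eqref{slab}. The density has integral $1$, so it is positive on some open interval. That interval lies in the compact set $\{x\cdot\theta:x\in K\}$, outside which the density vanishes.
\end{proof}

\begin{lemma}\label{count}
If $Z\subset S^2$ and $\sigma(Z)=0$, then $n(y,z)\notin Z$ for $\mu\times\mu$-almost every $(y,z)$.
\end{lemma}

\begin{proof}
Let $U\subset S^2$ be an open set containing $Z$. Suppose that $y,z\in K$ and $n=n(y,z)\in U$. The cap $\{\theta\in S^2:|\theta-n|\le\delta\}$ has area $\pi\delta^2$ and lies in $U$ when $\delta$ is small. Every $\theta$ in this cap satisfies $|y\cdot\theta|=|y\cdot(\theta-n)|\le\delta$, and likewise $|z\cdot\theta|\le\delta$. Hence
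$$\pi\le\liminf_{\delta\to0}\ \delta^{-2}\,\sigma\{\theta\in U:\ y,z\in T_\delta(\theta)\}.$$
Integrate over all such pairs $(y,z)$. Fatou's lemma, Fubini's theorem and \eqref{slab} give
$$\pi\,(\mu\times\mu)\{(y,z):n(y,z)\in U\}\le\liminf_{\delta\to0}\ \delta^{-2}\int_U\mu(T_\delta(\theta))^2\,d\sigma(\theta)\le4\int_UM^2\,d\sigma .$$
Since $M^2$ is integrable and $\sigma(Z)=0$, we can choose $U$ to make the right side as small as we please.
\end{proof}

By Lemma \ref{projection}, the set $Z=\{\theta:M(\theta)=\infty\}$ is null. By Lemma \ref{count}, almost every pair $(y,z)\in K\times K$ therefore has $M(n(y,z))<\infty$. For any such pair, Lemma \ref{projection} and \eqref{height} show that $\{\det(x,y,z):x\in K\}$ contains a nonempty open interval. This proves Theorem \ref{main}.

Lemma \ref{count} also shows that the set of all normals is not null. This set is the image of $\Lambda(E)\setminus\{0\}$ under the locally Lipschitz map $w\mapsto w/|w|$, so $\hd(\Lambda(E))\ge2$. This proves Theorem \ref{normals}.

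\section{Proof of Theorem \ref{higher}}

We use induction on $d$, the case $d=3$ being Theorem \ref{main}. Let $d\ge4$. Replacing $E$ by the support of a Frostman measure of exponent greater than $d-1$, we may assume that $E$ is compact. Pick a nonzero $v\in E$ and rotate so that $v=|v|e_d$. If $P:\R^d\to\R^{d-1}$ deletes the last coordinate, then
$$\det(x^1,\dots,x^{d-1},v)=|v|\det(Px^1,\dots,Px^{d-1}).$$
The part of $E$ lying above a ball of radius $r\le1$ in $\R^{d-1}$ can be covered by $O(1/r)$ balls of radius $2r$. Hence the compact set $P(E)$ has dimension at least $\hd(E)-1>d-2$. Apply the induction hypothesis to $P(E)$, lift the $d-2$ vectors it provides to points $x^2,\dots,x^{d-1}$ of $E$, and take $x^d=v$. The theorem follows.

\section{Applications to product sets and Salem sets}

The two remaining main results of \cite{GIM} concern sets with extra structure. The first, \cite[Theorem 1.5]{GIM}, treats products of three sets of dimension greater than $\frac23$. Only the sum of the dimensions matters.

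\begin{theorem}
Let $d\ge3$, and let $B_1,\dots,B_d\subset\R$ be Borel sets with $\sum_j\hd(B_j)>d-1$. Then $\V(B_1\times\dots\times B_d)$ contains a nonempty open interval.
\end{theorem}

\begin{proof}
Choose $0<t_j<\hd(B_j)$ with $\sum_jt_j>d-1$. A product of Frostman measures of exponents $t_j$ on the sets $B_j$ is a Frostman measure of exponent $\sum_jt_j$. So the product set has dimension greater than $d-1$, and Theorem \ref{higher} applies.
\end{proof}

The second, \cite[Theorem 1.6]{GIM}, treats Salem sets of dimension greater than $d-1$. Recall that a set of dimension $s$ is Salem if it carries a probability measure $\mu$ with $|\widehat\mu(\xi)|\le C_\epsilon|\xi|^{-s/2+\epsilon}$ for every $\epsilon>0$. The authors of \cite{GIM} suggest that $s>1$ might suffice. It does, for the familiar reason that such decay makes every direction good for projection.

\begin{theorem}
If $d\ge2$ and $E\subset\R^d$ is a Salem set with $\hd(E)>1$, then $\mathcal L^1(\V(E))>0$.
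\end{theorem}

\begin{proof}
For every unit vector $\theta$, the function $r\mapsto\widehat\mu(r\theta)$ lies in $L^2(\R)$. By Plancherel's theorem, the image of $\mu$ under $x\mapsto x\cdot\theta$ is absolutely continuous. Thus $\{x\cdot\theta:x\in E\}$ has positive measure for every $\theta$. In particular $E$ lies in no hyperplane, so it contains linearly independent vectors $x^2,\dots,x^d$. If $\theta$ is a unit normal to their span, then $\det(x,x^2,\dots,x^d)=c\,x\cdot\theta$ for a constant $c\ne0$, and the result follows.
\end{proof}

\end{document}
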